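# Positroid classes and Schur modules: a short proof via conormal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawlowski proved that the cohomology class of a positroid variety is represented by the character of the Schur module of an affine Rothe diagram. We give a short proof. The key observation is that the conormal space of a positroid variety has a basis of rank-one tensors arranged in the shape of that diagram. A determinant argument then bounds each Schubert coefficient of the class by the corresponding multiplicity in the module, and Monk's rule forces equality. The same argument proves one inequality in Liu's conjecture on diagram varieties, for every diagram.

## 1. Introduction

### The theorem

Fix $0<k<n$; the cases $k=0,n$ are trivial. Let $V=\mathbb C^k$, and let $\mathrm{Gr}$ be the Grassmannian of $k$-planes in $\mathbb C^n$. The ring $H^*(\mathrm{Gr})$ is the ring of symmetric polynomials in $k$ variables modulo the Schur polynomials $s_\lambda$ with $\lambda_1>n-k$. The remaining $s_\lambda$ are the Schubert classes. We write $A\le B$ if $B-A$ is a nonnegative combination of Schubert classes. For a polynomial $GL(V)$-module $W$, let $\overline{\mathrm{ch}}\,W\in H^*(\mathrm{Gr})$ be the image of its character.

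A *diagram* is a subset $D\subseteq I\times J$, where $I$ and $J$ are finite sets of rows and columns. Let $\mathsf r$ be the sum of the permutations of $D$ that preserve each row, and $\mathsf c$ the signed sum of those that preserve each column. The *Schur module* of $D$ is $V[D]=V^{\otimes D}\mathsf c\mathsf r$.

Let $\mathrm{Bound}(k,n)$ be the set of bijections $f:\mathbb Z\to\mathbb Z$ with
$$f(i+n)=f(i)+n,\qquad i\le f(i)\le i+n,\qquad \sum_{i=1}^n (f(i)-i)=kn.$$
An *inversion* of $f$ is a pair of integers $(i,j)$ with $i<j$ and $f(i)>f(j)$. Every inversion satisfies
$$i<j\le f(j)<f(i)\le i+n. \tag{1}$$
In particular $0<j-i<n$, so the residues of $i$ and $j$ determine the inversion up to translation by multiples of $(n,n)$. Let $D_f\subseteq(\mathbb Z/n)^2$ be the set of inversions reduced modulo $n$, and let $\ell(f)=|D_f|$. The affine Rothe diagram $D(f)$ of [P1] is $D_f$ with column $j$ renamed $f(j)$, so it has the same Schur module.

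Let $x_1,\dots,x_n$ be the coordinate functions on $\mathbb C^n$, and put $x_{p+n}=x_p$. For $S\in\mathrm{Gr}$ define
$$f_S(i)=\min\{\,j\ge i:\ x_i|_S\in\mathrm{span}(x_{i+1}|_S,\dots,x_j|_S)\,\}.$$
The *positroid variety* $\Pi_f$ is the closure of $\Pi_f^\circ=\{S:f_S=f\}$. Rank $k$ positroids $M$ on $[n]$ correspond bijectively to elements $f_M\in\mathrm{Bound}(k,n)$, and $\Pi_{f_M}$ is the closure of the set of $k$-planes with matroid $M$ [KLS].

**Theorem** (Pawlowski [P1, Theorem 1.6]). *For every $f\in\mathrm{Bound}(k,n)$,*
$$[\Pi_f]=\overline{\mathrm{ch}}\,V[D_f].$$

We write $G_f$ for the left side and $H_f$ for the right side.

### Previous work

For ordinary permutations, Kraśkiewicz [Kr] and Reiner–Shimozono [RS] showed that the Schur module of a Rothe diagram has a Stanley symmetric function as its character. The only proof of the Theorem that I know is Pawlowski's. He deduced from it Postnikov's conjecture on toric Schur polynomials. His proof has four parts.

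1. It identifies $G_f$ with a truncated affine Stanley function [KLS], determines when such truncations vanish, and applies the affine Chevalley formula [LLMS].
2. It builds a Monk-type filtration of $V[D_f]\otimes V$ from "systems of corner configurations", using results of [JP] and [BP].
3. It shows that the filtration accounts for the whole truncated module, by two inductions on a degree functional. The theorem for ordinary permutations is a base case.
4. It recovers the character from a signed Lascoux–Schützenberger tree, which is proved to be finite.

### What is new

The new step is a direct proof that $G_f\le H_f$, with no induction (Section 3). It also explains why the Rothe diagram appears: it is the shape of the conormal space of $\Pi_f$.

Because this inequality holds coefficient by coefficient, parts 3 and 4 are replaced by one chain of inequalities, whose only base case is the empty diagram. Part 1 is replaced by the classical Monk formula. We keep the conclusion of part 2 [P1, Corollary 6.6], and prove it from scratch by taking leading coefficients in an exterior algebra (Section 4). We use neither affine Stanley functions, nor transition trees, nor the theorem for ordinary permutations. Section 6 records two further consequences of the method.

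The determinant argument in Section 3 adapts the one Belkale [B] used for intersections of Schubert varieties. The vectors $v_i$ of Lemma 3 are closely related to the twist of Muller and Speyer [MS]. The row and column moves in Section 4 are due to James and Peel [JP], and the filtration is modelled on Watanabe's for ordinary permutations [W, §3].

## 2. Preliminaries

### Results we quote

We use textbook facts about $GL(V)$ and Schubert calculus [F]. For a partition $\lambda$ in the $k\times(n-k)$ rectangle, let $\lambda^\vee$ be the complementary partition. Then $s_{\lambda^\vee}$ is Poincaré dual to $s_\lambda$, the module $V[\lambda]$ is irreducible with character $s_\lambda$, and $V[\lambda^\vee]^*\otimes\det^{n-k}\cong V[\lambda]$.

Let $\pi$ be the projection from the complete flag variety to $\mathrm{Gr}$. For $u,w\in S_n$, let $X_u$ be the Schubert variety of codimension $\ell(u)$ and $X^w$ the opposite Schubert variety of dimension $\ell(w)$. Their intersection has class $[X_u][X^w]$, and it is empty unless $u\le w$ in Bruhat order.

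We extend elements of $S_n$ to $\mathbb Z$ by $u(i+n)=u(i)+n$. For $a\not\equiv b \pmod n$, let $t_{ab}$ exchange $a+mn$ and $b+mn$ for every $m\in\mathbb Z$. Let $\rho$ add $n$ to the integers congruent to $1,\dots,k$ and fix all others.

**(K)** *Kleiman transversality* [Kl]. Let $X,Y\subseteq\mathrm{Gr}$ be smooth irreducible locally closed subvarieties of complementary dimensions. A general $GL_n$-translate of $Y$ meets $X$ transversally in exactly $\int[\overline X][\overline Y]$ points.

**(M)** *Monk's formula* [M]. We have $\pi^*(s_1)[X_u]=\sum[X_{ut_{ij}}]$, summed over $1\le i\le k<j\le n$ with $\ell(ut_{ij})=\ell(u)+1$.

**(R)** *Richardson models* [KLS, §2.3, §3.4, Theorem 5.9]. The variety $\Pi_f^\circ$ is irreducible of codimension $\ell(f)$. Suppose that $u\le w$ and that $w$ is increasing on $[1,k]$ and on $[k+1,n]$. Then $f=u\rho w^{-1}$ lies in $\mathrm{Bound}(k,n)$, and $\pi$ maps $X_u\cap X^w$ birationally onto $\Pi_f$. Every $f\in\mathrm{Bound}(k,n)$ arises in this way.

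### A model for the Schur module

Let $D\subseteq I\times J$, and let $(e_j)$ be the standard basis of $\mathbb C^J$. For $v=(v_i)\in V^I$ put
$$\omega_D(v)=\bigwedge_{(i,j)\in D}(v_i\otimes e_j)\ \in\ \Lambda(V\otimes\mathbb C^J),$$
with the factors in any fixed order. Let $W_D$ be the span of all the $\omega_D(v)$. It is a $GL(V)$-module. If $D\sqcup E$ denotes the union of two diagrams placed in disjoint rows and columns, then $W_{D\sqcup E}\cong W_D\otimes W_E$.

**Lemma 1.** $W_D\cong V[D]$.

*Proof.* Symmetric tensors are spanned by powers of vectors, so $V^{\otimes D}\mathsf r$ is spanned by the tensors $\bigotimes_{(i,j)\in D}v_i$. Antisymmetrizing each column gives $V^{\otimes D}\mathsf r\mathsf c\cong W_D$. On each weight space of $V^{\otimes D}$, both $\mathsf r$ and $\mathsf c$ act by symmetric matrices in the standard basis. So $\mathsf r\mathsf c$ and $\mathsf c\mathsf r$ are transposes there and have equal rank. Hence $W_D$ and $V[D]$ have the same character. ∎

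## 3. The inequality $G_f\le H_f$

For $S\in \mathrm{Gr}$, let $S^\perp$ be the space of linear forms on $\mathbb C^n$ that vanish on $S$. The tangent space of $\mathrm{Gr}$ at $S$ is $\mathrm{Hom}(S,\mathbb C^n/S)$, and the cotangent space is $S\otimes S^\perp$.

**Definition.** Let $X\subseteq\mathrm{Gr}$ be irreducible and locally closed, of codimension $|D|$. A *$D$-frame* on $X$ is a choice, for each $S\in X$, of vectors $v_i^S\in S$ $(i\in I)$ and forms $\xi_j^S\in S^\perp$ $(j\in J)$ such that:

- **(F1)** $\xi_j^{T}(v_i^S)=0$ for all $(i,j)\in D$ and all $S,T\in X$;
- **(F2)** for each $S\in X$, the tensors $v_i^S\otimes\xi_j^S$ with $(i,j)\in D$ are linearly independent.

The choices need not be continuous in $S$. Dense open subsets and $GL_n$-translates of $X$ inherit a $D$-frame.

**Example.** For $E\subseteq[k]\times[n-k]$, let $Y_E$ be the set of row spans of the matrices $[\,\mathrm{Id}_k\mid A\,]$ with $A_{ij}=0$ for all $(i,j)\in E$. Let $v_i$ be the $i$th row, and let $\xi_j=x_{k+j}-\sum_iA_{ij}x_i$. These are bases of $S$ and $S^\perp$, so (F2) holds. If $S$ and $T$ come from $A$ and $A'$, then $\xi_j^T(v_i^S)=A_{ij}-A'_{ij}$, so (F1) holds. Thus $Y_E$ has an $E$-frame. If $E$ is the Young diagram of $\mu$, then $Y_E$ is a Schubert cell up to a permutation of coordinates, and its closure has class $s_\mu$.

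**Proposition 2.** *If $X$ has a $D$-frame, then $[\overline X]\le\overline{\mathrm{ch}}\,W_D$.*

*Proof.* We first show that, on a dense open subset of $X$, the tensors in (F2) form a basis of the conormal space. Let $L_i\subseteq\mathbb C^n$ be the span of all $v_i^S$ with $S\in X$. Shrink $X$ so that it is smooth and each $\dim(S\cap L_i)$ is constant.

Take a holomorphic curve $S(z)$ in $X$ with $S(0)=S$ and velocity $\varphi\in\mathrm{Hom}(S,\mathbb C^n/S)$. The spaces $S(z)\cap L_i$ form a vector bundle, so $v_i^S$ extends to a local section $v(z)$. Then $\varphi(v_i^S)$ is represented by $v'(0)\in L_i$. By (F1), $\xi_j^S$ vanishes on $L_i$ whenever $(i,j)\in D$. So the tensors in (F2) are conormal to $X$. They form a basis, because they are independent and $\operatorname{codim}X=|D|$.

Now fix $\lambda$ in the rectangle with $|\lambda|=|D|$, and let $N$ be the coefficient of $s_\lambda$ in $[\overline X]$. Shrink $Y_{\lambda^\vee}$ in the same way. By (K), a general translate $Y$ of it meets $X$ transversally in $N$ distinct points. Put $F=D\sqcup\lambda^\vee$, so that $|F|=k(n-k)$. At each point of $X\cap Y$, the two frames together give a vector for each row of $F$ and a form for each column. For $S,T\in X\cap Y$, consider the determinant
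$$\Delta(S,T)=\bigwedge_{(i,j)\in F}(v_i^S\otimes\xi_j^T)\ \in\ \Lambda^{k(n-k)}(S\otimes T^\perp).$$

- If $S=T$, the factors are a conormal basis of $X$ together with a conormal basis of $Y$. By transversality, $\Delta(S,S)\neq0$.
- If $S\ne T$, the evaluation map $S\otimes T^\perp\to\mathbb C$ is nonzero. By (F1), all $k(n-k)$ factors lie in its kernel, which has dimension $k(n-k)-1$. So $\Delta(S,T)=0$.

For $T\in X\cap Y$, the substitution $e_j\mapsto\xi_j^T$ defines a $GL(V)$-equivariant map
$$\theta_T:\ W_F\longrightarrow\Lambda^{k(n-k)}(V\otimes T^\perp)\cong{\det}^{n-k}.$$
For each $S\in X\cap Y$, fix an isomorphism $S\cong V$. It turns $\omega_F(v^S)$ into an element of $W_F$, which $\theta_T$ sends to $\Delta(S,T)$. Hence the $N$ maps $\theta_T$ are linearly independent. They lie in
$$\mathrm{Hom}_{GL(V)}\big(W_D\otimes V[\lambda^\vee],\ {\det}^{n-k}\big)\cong\mathrm{Hom}_{GL(V)}\big(W_D,V[\lambda]\big).$$
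So $V[\lambda]$ occurs at least $N$ times in $W_D$. ∎

**Lemma 3.** *The variety $\Pi_f^\circ$ has a $D_f$-frame. Consequently $G_f\le H_f$.*

*Proof.* The codimension is correct by (R). Let $S\in\Pi_f^\circ$. Since $f_S=f$, we can choose the following, periodically in $i$ and $j$:

- a form $\xi_j\in S^\perp$ equal to $x_j$ plus a linear combination of $x_{j+1},\dots,x_{f(j)}$;
- if $f(i)>i$, a vector $v_i\in S$ with $x_i(v_i)=1$ and $x_p(v_i)=0$ for $i<p<f(i)$.

If $f(i)=i$, then row $i$ of $D_f$ is empty and we put $v_i=0$. For an inversion $(i,j)$, the inequalities (1) give
$$x_p(v_i)=0\quad\text{for } j\le p\le f(j). \tag{2}$$
For every $T\in\Pi_f^\circ$, the form $\xi_j^T$ involves only these $x_p$. This proves (F1).

For (F2), suppose that $\sum_{j\in\mathbb Z/n}y_j\otimes\xi_j=0$, where $y_j=\sum_i\gamma_{ij}v_i$ is summed over the integers $i$ for which $(i,j)$ is an inversion. Fix $p$ and apply $x_p$ to the first tensor factor:
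$$\sum_{p-n<j\le p}x_p(y_j)\,\xi_j=0.$$
If $f(j)\ge p$, then $x_p(y_j)=0$ by (2). The remaining $\xi_j$ are linearly independent, since they have distinct first terms in the ordered basis $x_{p-n+1},\dots,x_p$. So all the $x_p(y_j)$ vanish. As $p$ was arbitrary, every $y_j$ is zero.

Finally, fix $j$, and suppose that $i$ is the largest index with $\gamma_{ij}\ne0$. Any smaller index $i'$ in the sum satisfies $i'<i<j<f(i')$, so $x_i(v_{i'})=0$. Then $x_i(y_j)=\gamma_{ij}\neq0$, a contradiction. This proves (F2). The inequality now follows from Proposition 2 and Lemma 1. ∎

## 4. Multiplying by $s_1$

Let $\mathrm{Cov}(f)$ be the set of pairs $(a,b)$ with $a\le0<b$ and $a\not\equiv b\pmod n$ such that $ft_{ab}\in\mathrm{Bound}(k,n)$ and $\ell(ft_{ab})=\ell(f)+1$. This set is finite, since boundedness gives $b\le f(a)\le a+n$.

**Lemma 4.** $\displaystyle s_1G_f\le\sum_{(a,b)\in\mathrm{Cov}(f)}G_{ft_{ab}}$.

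*Proof.* Write $f=u\rho w^{-1}$ as in (R). Multiply (M) by $[X^w]$ and apply $\pi_*$. By the projection formula and (R),
$$s_1G_f=\sum G_{ut_{ij}\rho w^{-1}},$$
summed over those $(i,j)$ in (M) with $ut_{ij}\le w$. We have $ut_{ij}\rho w^{-1}=ft_{ab}$, where $a=w(i)-n\le0$ and $b=w(j)>0$. Its positroid variety has dimension $\dim\Pi_f-1$, so $(a,b)\in\mathrm{Cov}(f)$. Distinct pairs $(i,j)$ give distinct pairs $(a,b)$. ∎

We now prove the opposite inequality for $H$. For distinct rows $a,b$ of a diagram $E$, let $R_{b\to a}E$ be obtained by moving each cell $(b,j)$ to $(a,j)$ whenever that position is empty. Thus row $a$ becomes the union of the two rows, and row $b$ becomes their intersection. Define $C_{c\to d}E$ in the same way, moving cells from column $c$ to column $d$. Rows and columns of $D_f$ are always read modulo $n$.

**Lemma 5.** *Let $f$ and $g=ft_{ab}$ lie in $\mathrm{Bound}(k,n)$, with $a<b$ and $f(a)<f(b)$. Put*
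$$Z=\{p: a<p<b,\ f(a)<f(p)<f(b)\}.$$
*Then $D_f$ is disjoint from $\{a,b\}^2$, and $\ell(g)=\ell(f)+1+2|Z|$. If $Z=\emptyset$, then*
$$D_g=C_{a\to b}\big(R_{b\to a}D_f\cup\{(a,b)\}\big).$$

*Proof.* Boundedness of $g$ gives $a<b\le f(a)<f(b)\le a+n$. By (1), a cell in $\{a,b\}^2$ can only come from $(a,b)$ or $(b,a+n)$. The first is an inversion of $g$ but not of $f$. The second is an inversion of neither, because $f(b),g(b)\le a+n$. Outside rows and columns $a,b$, the two diagrams agree.

It remains to compare the other cells in these rows and columns. Below, $i$ and $j$ range over integers not congruent to $a$ or $b$. Rows $a$ and $b$ of $D_f$ are represented by
$$P_a=\{j>a:f(j)<f(a)\},\qquad P_b=\{j>b:f(j)<f(b)\}.$$
Rows $a$ and $b$ of $D_g$ are represented by
$$\{j>a:f(j)<f(b)\}=(P_a\cup P_b)\sqcup Z,\qquad \{j>b:f(j)<f(a)\}=P_a\cap P_b.$$
By (1) for $g$, all these sets lie in the interval $(a,a+n)$. So the identities remain true modulo $n$.

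Likewise, put $Q_a=\{i<a:f(i)>f(a)\}$ and $Q_b=\{i<b:f(i)>f(b)\}$. Columns $b$ and $a$ of $D_g$ are represented by
$$\{i<b:f(i)>f(a)\}=(Q_a\cup Q_b)\sqcup Z,\qquad\{i<a:f(i)>f(b)\}=Q_a\cap Q_b,$$
and these sets lie in $(b-n,b)$. All the claims follow. ∎

If instead $f(a)>f(b)$, exchanging $f$ and $g$ in the lemma shows that $\ell(g)<\ell(f)$. Hence every $(a,b)\in\mathrm{Cov}(f)$ satisfies
$$f(a)<f(b),\ \text{ and no $p$ with } a<p<b \text{ has } f(a)<f(p)<f(b). \tag{3}$$

**Proposition 6.** $\displaystyle\sum_{(a,b)\in\mathrm{Cov}(f)}H_{ft_{ab}}\le s_1H_f$.

*Proof.* Write $D=D_f$.

*Step 1: an order.* Totally order $\mathrm{Cov}(f)$ by declaring $(a,b)\prec(c,d)$ if $f(a)>f(c)$, or if $a=c$ and $b<d$. We claim that
$$(a,b)\prec(c,d)\quad\Longrightarrow\quad D\text{ meets }\{a,b\}\times\{c,d\}. \tag{4}$$

- If $a<c$, then $(a,c)$ is an inversion.
- If $a>c$, then $c<a<d$ and $f(a)>f(c)$. By (3) for $(c,d)$, the pair $(a,d)$ is an inversion.
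- If $a=c$, then $c<b<d$ and $f(b)>f(c)$. By (3) for $(c,d)$, the pair $(b,d)$ is an inversion.

*Step 2: moves are leading coefficients.* Let $E$ be any diagram, and substitute $v_b+zv_a$ for $v_b$ in $\omega_E(v)$. A term $zv_a\otimes e_j$ contributes nothing if $(a,j)\in E$, because it repeats a factor. So the result is
$$\pm z^m\,\omega_{R_{b\to a}E}(v)+(\text{lower powers of }z),$$
where $m$ is the number of cells moved. This lies in $W_E$ for every $z\in\mathbb C$, so $W_{R_{b\to a}E}\subseteq W_E$. In the same way, substituting $e_c+ze_d$ for $e_c$ gives $\pm z^m\omega_{C_{c\to d}E}(v)$ plus lower powers, where $m$ is again the number of cells moved.

*Step 3: the filtration.* For $\alpha=(a,b)\in\mathrm{Cov}(f)$, define the submodule
$$U_\alpha=\mathrm{span}\{\,\omega_{R_{b\to a}D}(v)\otimes v_a : v\in V^{\mathbb Z/n}\,\}\ \subseteq\ W_D\otimes V.$$
For $\beta=(c,d)\in\mathrm{Cov}(f)$, let $m$ be the number of cells of $D$ moved by $C_{c\to d}$. Define a $GL(V)$-equivariant linear map on $W_D\otimes V$ by
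$$\phi_\beta(\eta\otimes y)=\text{the coefficient of $z^m$ in }\ \big(\eta\wedge(y\otimes e_d)\big)\big|_{e_c\mapsto e_c+ze_d}.$$

Apply $\phi_\beta$ to a generator of $U_\alpha$. If $D$ contains $(a,d)$ or $(b,d)$, then the factor $v_a\otimes e_d$ is repeated and we get $0$. Otherwise the wedge product is $\pm\omega_E(v)$, where $E=R_{b\to a}D\cup\{(a,d)\}$, and there are two cases.

- Suppose $D$ contains $(a,c)$ or $(b,c)$. In $D$, all cells of column $c$ in rows $a,b$ can move to column $d$. The diagram $E$ has equally many such cells, but one of them is $(a,c)$, which is blocked by $(a,d)$. The other rows are unchanged. So only $m-1$ cells of $E$ move, and we get $0$.
- Suppose $D$ contains neither. Then exactly $m$ cells of $E$ move, and we get $\pm\omega_{C_{c\to d}E}(v)$.

By (4), it follows that $\phi_\beta(U_\alpha)=0$ for $\alpha\prec\beta$. By Lemma 5, $\phi_\beta(U_\beta)=W_{D_g}$ with $g=ft_{cd}$. So $W_{D_g}$ is a quotient of
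$$\sum_{\alpha\preceq\beta}U_\alpha\ \Big/\ \sum_{\alpha\prec\beta}U_\alpha .$$
These are the successive quotients of a filtration of a submodule of $W_D\otimes V$. Taking characters proves the proposition. ∎

## 5. Proof of the Theorem

We prove $G_g=H_g$ by induction on $\ell(g)$. If $\ell(g)=0$, then $\Pi_g=\mathrm{Gr}$ and $D_g=\emptyset$, so both sides equal $1$.

Otherwise $g(r)>g(r+1)$ for some $r$. Replacing $g$ by $i\mapsto g(i+r)-r$ renames the rows and columns of $D_g$, and translates $\Pi_g$ by an element of the connected group $GL_n$. This changes neither side, so we may assume $r=0$.

Then $1\le g(1)<g(0)\le n$, so $f=gt_{01}$ lies in $\mathrm{Bound}(k,n)$. By Lemma 5, $\ell(f)=\ell(g)-1$, and so $(0,1)\in\mathrm{Cov}(f)$. Lemma 4, Lemma 3, Proposition 6 and the induction hypothesis give, in that order,
$$s_1G_f\ \le\sum_{(a,b)\in\mathrm{Cov}(f)}G_{ft_{ab}}\ \le\sum_{(a,b)\in\mathrm{Cov}(f)}H_{ft_{ab}}\ \le\ s_1H_f\ =\ s_1G_f .$$
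So equality holds throughout. The middle inequality holds term by term, so it is an equality term by term. The term $(a,b)=(0,1)$ gives $G_g=H_g$. ∎

## 6. Two consequences

Liu [L] conjectured that $[\overline{Y_D}]=\overline{\mathrm{ch}}\,V[D]$ for every $D\subseteq[k]\times[n-k]$. Pawlowski [P2] found a counterexample, and proved the inequality $\le$ for Rothe diagrams of ordinary permutations. Proposition 2 and the Example before it give that inequality in general.

**Corollary 7.** *For every $D\subseteq[k]\times[n-k]$, we have $[\overline{Y_D}]\le\overline{\mathrm{ch}}\,V[D]$.*

For $X=\Pi_f^\circ$, the Theorem says that the number of independent maps $\theta_T$ built in Proposition 2 equals the dimension of the space containing them. This gives a positroid analogue of Belkale's basis of invariants [B].

**Corollary 8.** *Let $\lambda$ lie in the $k\times(n-k)$ rectangle, with $|\lambda|=\ell(f)$. As $T$ runs over the intersection of $\Pi_f$ with a general Schubert variety of class $s_{\lambda^\vee}$, the maps $\theta_T$ form a basis of $\mathrm{Hom}_{GL(V)}(W_{D_f}\otimes V[\lambda^\vee],\det^{n-k})$.*
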